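\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\p{\mathfrak{p}}
\def\B{\mathfrak{B}}
\def\M{\mathcal{M}}
\def\sgn{\operatorname{sgn}}
\def\sa{\mathrm{sa}}
\def\e{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Involutions of von Neumann algebras and isoparametric foliations of infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a real Hilbert space with an irreducible isoparametric foliation whose sections are isometric to $L^2(X)$, where $X=\N$, $(0,1)$ or $(0,\infty)$, and whose Weyl group consists of the measure preserving transformations of $X$, with or without sign changes. We prove that the foliation comes from an involution of a real semifinite von Neumann algebra $M$. The space $V$ is the odd self-adjoint part of $L^2(M)$, and the leaves are the level sets of the eigenvalue or singular value function. Apart from one explicit family, which arises from another by forgetting signs, the leaves are the orbit closures of the isotropy representation of the corresponding symmetric space. This extends the theorems of Thorbergsson and Dadok to infinite rank for the classical Weyl groups, discrete as well as continuous.

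The hypotheses are purely metric. No smoothness, compactness, homogeneity or algebraic structure is assumed. In particular, von Neumann's trace inequality and the spectral theorem characterize the irreducible noncommutative $L^2$-spaces of infinite rank.

\medskip\noindent key words: isoparametric foliations, polar representations, symmetric spaces of infinite rank, involutions, von Neumann algebras
\end{abstract}

\section{Introduction}

The subject of this paper is the correspondence between involutions and isoparametric foliations when the rank is infinite. In finite dimensions three classifications essentially coincide: that of involutions of compact Lie algebras (Cartan), that of polar representations (Dadok \cite{Dad}), and that of irreducible isoparametric foliations of Euclidean space of rank at least three (Thorbergsson \cite{Tho}, see also Olmos \cite{Olm}). Thus a condition on distances alone produces a symmetric space.

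This picture can become infinite dimensional in two ways. One can keep the rank finite and let the Weyl group be affine. The relevant involutions are then those of affine Kac-Moody algebras, which were classified by Heintze and Gro\ss\ \cite{HG}. The geometric side was developed in \cite{Ter}, \cite{HL}, \cite{GH}, under a Fredholm condition. Or one can let the rank be infinite. Symmetric spaces of this kind have been studied in the Hilbert-Schmidt setting (\cite{Har}, \cite{Duc}) and in finite von Neumann algebras \cite{AL}. As far as we know, however, no counterpart of the theorems of Dadok and Thorbergsson has been available for them. The finite rank proofs do not apply. The leaves have infinite codimension and need not be manifolds, and the Weyl group need not contain any reflection.

To state our results, let $X$ be $\N$, $(0,1)$ or $(0,\infty)$ and let $\Sigma=L^2(X)$. Let $W_A$ be the group of measure preserving transformations of $X$, acting on $\Sigma$, and let $W_B$ be its extension by all sign changes. For $X=\N$ these groups account, up to orbit closures, for the Weyl groups of all irreducible locally finite root systems of countably infinite rank \cite{LN}. For the two intervals they are the continuous analogues. An \emph{isoparametric foliation} of a Hilbert space $V$ with Weyl group $W$ is a distance non-increasing map $V\to\Sigma/W$ such that a dense set of points lies in \emph{sections}. These are linear copies of $\Sigma$ on which the map is the natural projection.

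Examples come from a real von Neumann algebra $M$ with a trace $\tau$ and an involutive automorphism $\alpha$. The group $\{g\in M\mid\alpha(g)g^*=g^*\alpha(g)=1\}$ contains the group $K$ of unitaries fixed by $\alpha$. The completed tangent space of the quotient is
\[
\p(M):=\{x\in L^2(M,\tau)\mid x^*=x,\ \alpha x=-x\}\ ,
\]
and $K$ acts on it by conjugation. We call this action the isotropy representation. If $M=A\oplus A$ and $\alpha$ is the flip, then $\p(M)$ is the self-adjoint part $L^2(A)^\sa$. If $\alpha$ is conjugation by $2p-1$ for a projection $p$, it is $pL^2(M)(1-p)$, the tangent space of a Grassmannian.

Our main result (Theorem~\ref{6.3}) says that there are no other irreducible examples.
\begin{itemize}
\item \emph{If $W=W_A$, then $V=L^2(A)^\sa$ for a real factor $A$ of type ${\rm I}_\infty$, ${\rm II}_1$ or ${\rm II}_\infty$, according to $X$, and the leaves are the closures of the unitary orbits.}
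\item \emph{If $W=W_B$, then $V=\p(M)$ for some $M$ without nontrivial $\alpha$-invariant central projections, and the leaves are the level sets of the singular value function. They are the orbit closures of $K$, unless the foliation arises from one of the first kind by forgetting signs.}
\end{itemize}
Consequently a polar representation with such a Weyl group and with irreducible foliation has the same orbit closures as an isotropy representation (Corollary~\ref{6.4}). As in \cite{HG}, the geometric objects are thus described by involutions. But for continuous Weyl groups the outcome is no longer a table: already in type $A$ it contains the classification of ${\rm II}_1$ factors up to isomorphism and anti-isomorphism (Corollary~\ref{6.5}). We do not treat affine Weyl groups, of finite or of infinite rank, and we do not claim that $W_A$ and $W_B$ are the only continuous Weyl groups that occur.

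Our axioms are closely related to the Fan-Theobald-von Neumann systems of \cite{GJ}. The link between spectral axioms, polar representations and Jordan algebras appears in finite dimensions in the work of Barnum and Hilgert \cite{BH}, which relies on Dadok's classification. The classical infinite dimensional characterizations of operator algebras and Jordan structures (\cite{Con}, \cite{BI}, \cite{AS}, \cite{FR}) assume symmetries attached to the faces of a convex set, or comparable conditions on the projections belonging to the faces. Here nothing of this kind is assumed.

In Chapter~2 we derive a functional calculus from the trace inequality. In Chapter~3 we find the normal and tangent spaces of the leaves of ``tripotents''. Describing tripotents and their Peirce spaces by faces is an idea from \cite{FR}. The key step is in Chapter~4. Two opposite inequalities force these leaves to have a second fundamental form, and the shape operators turn out to represent part of the normal space faithfully, compatibly with the functional calculus. That shape operators govern the normal space of a focal manifold is the idea behind \cite{Olm}. In Chapter~5 we use the infinite rank to exhaust $V$ by such normal spaces, and we construct $M$, $\alpha$ and $\tau$ by a variant of the coordinatization technique for Jordan algebras (cf.~\cite{HS}). Chapter~6 contains the classification. Only standard facts on von Neumann algebras are used, for which we refer to \cite{Dix} and, in the real case, to \cite{Li}.

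\section{Isoparametric foliations and spectral systems}

Let $V$ be a real Hilbert space with norm $|\cdot|$, not necessarily separable. Let $X$ be $\N$ with counting measure, or $(0,1)$ or $(0,\infty)$ with Lebesgue measure, and let $\Sigma=L^2(X,\R)$. The group $W_A$ consists of the maps $f\mapsto f\circ T$, where $T$ is a measure preserving automorphism of $X$. The group $W_B$ is generated by $W_A$ and the multiplications by measurable functions $X\to\{\pm1\}$.

For $W\in\{W_A,W_B\}$ let $\Sigma/W$ be the complete metric space of orbit closures, with distance $d(f,g)=\inf_{w\in W}|f-wg|$. We write $f^*$ for the decreasing rearrangement of the absolute value of $f$, regarded as a function on $(0,\infty)$. Then $|f^*-g^*|\le d(f,g)$. The class of $f$ is determined by $f^*$ if $W=W_B$, and by the pair $(f_+^*,f_-^*)$ if $W=W_A$.

\begin{definition}
An \emph{isoparametric foliation} of $V$ with Weyl group $W$ is a $1$-Lipschitz map $\pi:V\to\Sigma/W$ whose sections have dense union. A \emph{section} is the image of a linear isometry $\iota:\Sigma\to V$ such that $\pi\circ\iota$ is the natural projection. The fibres of $\pi$ are the \emph{leaves}. Two foliations are \emph{congruent} if a linear isometric isomorphism carries one map $\pi$ to the other.
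\end{definition}

We will use only part of this structure. Let $\lambda$ be a map from $V$ to the nonnegative nonincreasing functions in $L^2(0,\infty)$. A \emph{frame} is a family of nonzero orthogonal vectors $v_i$ with the following property: for every finite sum, $\lambda(\sum s_iv_i)$ is the rearrangement of a function that takes the values $s_i$ on disjoint sets of measure $|v_i|^2$ and vanishes elsewhere. Such finite sums are called \emph{simple} vectors.

\begin{definition}
$(V,\lambda)$ is a \emph{spectral system} if $\lambda$ is $1$-Lipschitz, the simple vectors are dense, and there is an infinite frame. It is \emph{reducible} if there is an orthogonal decomposition $V=V'\oplus V''$ into nonzero subspaces such that, for all $x\in V'$ and $y\in V''$, the distribution of $\lambda(x+y)$ on $(0,\infty)$ is the sum of those of $\lambda x$ and $\lambda y$.
\end{definition}

An isoparametric foliation defines a spectral system by $\lambda x:=f^*$, where $f$ represents $\pi(x)$. We call the foliation \emph{irreducible} if this system is.

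Let $(V,\lambda)$ be a spectral system from now on. By density, $|\lambda x|=|x|$ and $\lambda(sx)=|s|\lambda x$. The Lipschitz condition therefore becomes von Neumann's trace inequality
\begin{equation}\label{vN}
\ip xy\le\int\lambda x\cdot\lambda y\ .
\end{equation}
Functions that are applied to vectors will always be odd Borel functions on $\R$. We specify them by their values on $(0,\infty)$.

\begin{lemma}\label{2.3}
To $x\in V$ and $\psi$ with $\psi\circ\lambda x\in L^2$ one can assign a vector $\psi(x)$, linear in $\psi$, such that
\begin{enumerate}
\item[(i)] $\psi(\sum s_iv_i)=\sum\psi(s_i)v_i$ for every frame,
\item[(ii)] $\lambda(\psi(x))=(\psi\circ\lambda x)^*$ and $\chi(\psi(x))=(\chi\circ\psi)(x)$,
\item[(iii)] if $\psi$ is Lipschitz, then $x\mapsto\psi(x)$ is Lipschitz and is the gradient of $x\mapsto\int\varphi\circ\lambda x$, where $\varphi'=\psi$ and $\varphi(0)=0$.
\end{enumerate}
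\end{lemma}

\begin{proof}
Suppose first that $\psi$ and $\chi:=\mathrm{id}-\psi$ are nondecreasing. Let $x,y$ be simple and define their functions by (i), using any frames. By (\ref{vN}),
\[
\ip{\psi(x)-\psi(y)}{\chi(x)-\chi(y)}\ge\int(\psi\circ\lambda x-\psi\circ\lambda y)(\chi\circ\lambda x-\chi\circ\lambda y)\ge0\ .
\]
Hence $|\psi(x)-\psi(y)|\le|x-y|$. So $\psi(x)$ does not depend on the frame and extends continuously to $V$. Every Lipschitz function is a linear combination of such $\psi$, and (ii) holds for Lipschitz functions by continuity. In particular $|\psi(x)|=|\psi\circ\lambda x|$. The Lipschitz functions are dense with respect to this seminorm, so the calculus and (ii) extend to all $\psi$.

For nondecreasing Lipschitz $\psi$, convexity of $\varphi$ and (\ref{vN}) give
\[
\int\varphi\circ\lambda y-\int\varphi\circ\lambda x\ge\int(\psi\circ\lambda x)(\lambda y-\lambda x)\ge\ip{\psi(x)}{y-x}\ .
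\]
Exchanging $x$ and $y$ yields the statement on the gradient. It extends by linearity.
\end{proof}

We call $u$ a \emph{tripotent} if $\lambda u$ takes only the values $0$ and $1$. Then $\lambda u$ is the indicator function of $(0,|u|^2)$. The \emph{spectral tripotents} of $x$ arise by applying to $x$ the indicator functions of Borel sets bounded away from $0$. Put
\[
\|x\|:=\operatorname{ess\,sup}\lambda x\ ,\qquad\|x\|_1:=\int\lambda x\ ,\qquad V_b:=\{x\mid\|x\|<\infty\}\ .
\]
By (\ref{vN}) and the use of spectral tripotents, $\|x\|=\sup\ip xu/|u|^2$ and $\|x\|_1=\sup\ip xu$, where $u$ runs over the nonzero tripotents. So both are weakly lower semicontinuous norms, with values in $[0,\infty]$. Elements of $V_b$ are called \emph{bounded}. Each of them is a limit, for $|\cdot|$ as well as for $\|\cdot\|$, of simple functions of itself.

Two vectors are \emph{disjoint} if they have the form $f(z)$ and $g(z)$ with $fg=0$. They are then orthogonal, functions of them are again disjoint, and the distribution of their sum is the sum of their distributions.

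\begin{lemma}\label{2.4}
If $x\in V$ and $y\in V_b$, then $\lambda(x+y)$ and $\lambda x$ differ pointwise by at most $\|y\|$.
\end{lemma}

\begin{proof}
Let $\varphi$ be smooth and nondecreasing, with $\varphi(0)=0$ and $\varphi'$ compactly supported in $(0,\infty)$. For $t\in[0,1]$ let $F(t):=\int\varphi(\lambda(x+ty)-t\|y\|)$, and let $\psi_t(s):=\varphi'(s-t\|y\|)$ for $s>0$. By \ref{2.3} (iii) and (\ref{vN}),
\[
F'(t)=\ip{\psi_t(x+ty)}y-\|y\|\,\|\psi_t(x+ty)\|_1\le0\ .
\]
Letting $\varphi$ increase to the indicator function of $(s,\infty)$, we see that $\{\lambda(x+y)>s+\|y\|\}$ has at most the measure of $\{\lambda x>s\}$. Thus $\lambda(x+y)\le\lambda x+\|y\|$. The other inequality follows by symmetry.
\end{proof}

\begin{lemma}\label{2.5}
Suppose that equality holds in (\ref{vN}), and let $z:=x+y$. Then $\lambda z=\lambda x+\lambda y$. Moreover $x=f(z)$ and $y=g(z)$, where $f\circ\lambda z=\lambda x$ and $g\circ\lambda z=\lambda y$.
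\end{lemma}

\begin{proof}
Let $h:=\lambda x+\lambda y$. Then $|z|=|h|$ and $|z|^2=\ip{x+y}z\le\int h\cdot\lambda z$, whence $\lambda z=h$. Since $\lambda x$ and $\lambda y$ are nonincreasing, there are $f,g$ as stated with $f+g=\mathrm{id}$. Now $\ip x{f(z)}\le|x|^2$ and $\ip x{g(z)}\le\ip xy$, while the sum of the left sides is $|x|^2+\ip xy$. Hence $\ip x{f(z)}=|x|^2=|f(z)|^2$, that is, $x=f(z)$.
\end{proof}

\section{Normal and tangent spaces at a tripotent}

A \emph{subsystem} is a linear subspace $U\subset V_b$ that contains all bounded functions of its elements and for which $\{x\in U\mid\|x\|\le1\}$ is closed in $V$. Being convex, this ball is then weakly closed. For a tripotent $u$ let
\begin{align*}
V_0(u)&:=\{x\in V_b\mid x\mbox{ is disjoint from }u\}\ ,\\
C(u)&:=\{a\in V_b\mid\|a\|_1\le\ip au\}\ ,\qquad V_1(u):=C(u)-C(u)\ .
\end{align*}
The set $C(u)$ is a convex cone. In an operator algebra, $V_0(u)$ consists of the elements that annihilate $u$, and $V_1(u)$ of those that commute with $u$ and are supported under $u^2$.

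\begin{lemma}\label{3.1}
\begin{enumerate}
\item[(i)] One has $\|u\pm x\|\le1$ for both signs if and only if $x\in V_0(u)$ and $\|x\|\le1$.
\item[(ii)] $V_1(u)$ consists of the bounded functions of the vectors $z$ with $\sgn(z)=u$. If $y\in V_1(u)$ and $\|y\|\le c$, then $y+cu\in C(u)$.
\item[(iii)] $V_0(u)$ and $V_1(u)$ are subsystems, and every element of one is disjoint from every element of the other.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The ``if'' part is clear. Let $\|u\pm x\|\le1$. Then $\|x\|\le1$, and $\ip{u\pm x}u\le|u|^2$ gives $\ip xu=0$. So equality holds in (\ref{vN}) for $u+x$ and $u$, and $\lambda(u+x)=1$ on the support of $\lambda u$. By \ref{2.5}, $u=f(z)$ and $u+x=g(z)$ with $f(g-f)=0$.

(ii) For $a\in C(u)$ we have $\|a\|_1\le\ip au\le\int\lambda a\cdot\lambda u\le\|a\|_1$. So $\lambda a$ vanishes wherever $\lambda u$ does. By \ref{2.5}, $a$ is a function of $z:=a+u$, and $\sgn(z)=u$. Conversely, if $\sgn(z)=u$ and $\|f(z)\|\le c$, then $f(z)+cu=(f+c)(z)\in C(u)$. In particular $\|b\|u-b\in C(u)$ for $b\in C(u)$. So every element of $V_1(u)$ has the form $a-cu$ with $a\in C(u)$, and (ii) follows.

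(iii) By (i) and (ii) the two unit balls are convex and closed, and both sets are stable under bounded functions. Let $a\in C(u)$ and $x\in V_0(u)$ with $\|x\|\le\frac12$. From $\ip a{u\pm x}\le\|a\|_1=\ip au$ we get $\ip a{u+x}=\|a\|_1$. By \ref{2.5}, the vectors $a$ and $u+x$ are functions of one vector, and hence so are $u$ and $x$. The functions for $a$ and $u$ are supported where $\lambda(u+x)=1$, and the one for $x$ where $\lambda(u+x)\le\frac12$. Thus $a-cu$ is disjoint from $x$.
\end{proof}

We define the normal and the tangent space at $u$ by
\[
N(u):=V_1(u)\oplus V_0(u)\ ,\qquad T(u):=N(u)^\perp\ .
\]
The orthogonal projections onto $\overline{V_0(u)}$, $\overline{V_1(u)}$ and $T(u)$ are denoted by $P_0(u)$, $P_1(u)$ and $P_T(u)$.

\begin{lemma}\label{3.2}
If $u,u'$ are tripotents with $|u|=|u'|$ and $n\in N(u)$, then
\[
|\ip n{u'-u}|\le\|n\|\,|u'-u|^2\ .
\]
\end{lemma}

\begin{proof}
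Let $\|n\|=\frac12$ and $y:=u\pm n$. The $V_1(u)$-component of $y$ lies in $C(u)$, and its $\lambda$ is at least $\frac12$ on $(0,|u|^2)$. The other component has $\|\cdot\|\le\frac12$. Therefore $\ip yu=\int\lambda y\cdot\lambda u\ge\ip y{u'}$. This says $\pm\ip n{u'-u}\le\ip u{u-u'}=\frac12|u'-u|^2$.
\end{proof}

Fix a Lipschitz function $\theta$ with values in $[0,1]$ on $(0,\infty)$, such that $\theta=0$ on $(0,\frac14]$ and $\theta=1$ on $[\frac34,\infty)$. For $y\in V_b$ and small $\e>0$ we call $u_\e:=\theta(u+\e y)$ the \emph{variation} of $u$ in direction $y$.

\begin{proposition}\label{3.3}
The variation $u_\e$ is a tripotent with $|u_\e|=|u|$, and $(u_\e-u)/\e\to P_T(u)y$ as $\e\to0$. For $i=0,1$ the projection $P_i(u)$ maps $V_b$ onto $V_i(u)$, does not increase $\|\cdot\|$, and preserves every subsystem that contains $u$.
\end{proposition}

\begin{proof}
By \ref{2.4}, $u_\e$ is a tripotent with $|u_\e|=|u|$, and
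\[
u+\e y=u_\e+\e a_\e+\e b_\e\ ,
\]
where $a_\e\in V_1(u_\e)$ and $b_\e\in V_0(u_\e)$ are functions of $u+\e y$ with $\|a_\e\|,\|b_\e\|\le\|y\|$. The vectors $t_\e:=(u_\e-u)/\e$ stay bounded in $V$, because $\theta(\cdot)$ is Lipschitz. Since $y=t_\e+a_\e+b_\e$ and $a_\e\perp b_\e$, so do $a_\e$ and $b_\e$.

Let $(t,a,b)$ be a weak limit point, and assume $\|y\|=1$. Lemma~\ref{3.2} gives $t\in T(u)$. The inequalities
\[
\|u_\e\pm b_\e\|\le1\ ,\qquad\|u_\e+a_\e\|_1\le\ip{u_\e+a_\e}{u_\e}
\]
pass to the limit, so $b\in V_0(u)$ and $a\in V_1(u)$. Thus $t,a,b$ are the three orthogonal projections of $y$. This proves the claims on the $P_i(u)$, as well as the weak convergence of $t_\e$.

By \ref{3.2}, applied at $u_\e$, we have $\ip{t_\e}{a_\e+b_\e}=O(\e)$. Hence $|t_\e|^2+|a_\e+b_\e|^2\to|t|^2+|a+b|^2$, and the convergence is strong.
\end{proof}

In particular, the bounded vectors are dense in $T(u)$, and $V_b\cap\overline{V_i(u)}=V_i(u)$.

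\section{Shape operators}

Let $u,v$ be disjoint tripotents and $w:=u+v$. Lemma~\ref{3.1} shows that $V_1(u)\subset V_0(v)$, that $V_1(u)$ and $V_1(v)$ lie in $V_1(w)$, and that $V_0(w)\subset V_0(u)$. For either sign let $E^\pm=E^\pm(u,v)$ be the orthogonal complement of $V_1(u)\oplus V_1(v)$ in $V_1(u\pm v)$. These spaces are symmetric in $u$ and $v$.

\begin{lemma}\label{4.1}
\begin{enumerate}
\item[(i)] $V_1(u\pm v)=V_1(u)\oplus V_1(v)\oplus E^\pm$ and $E^\pm\subset T(u)\cap T(v)$.
\item[(ii)] If $u_\e$ is the variation in direction $t\in E^\pm$, then $\ip v{u_\e}=\pm\frac12|u_\e-u|^2$.
\item[(iii)] $E^\pm\subset T(u\mp v)$. In particular $E^+\perp E^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat the upper sign.

(i) By \ref{3.3} the projections at $u$ preserve $V_1(w)$. So it is enough to show $V_1(w)\cap V_0(u)\subset V_1(v)$. If $y$ lies in the left side and $\|y\|\le1$, then $w+y\in C(w)$ and $v+y\in V_0(u)$. Hence
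\[
|u|^2+\|v+y\|_1=\|w+y\|_1=\ip{w+y}w=|u|^2+\ip{v+y}v\ ,
\]
so that $v+y\in C(v)$.

(ii) We have $u+\e t+\e\|t\|w\in C(w)$. Thus $u+\e t=f(z)$ with $\sgn(z)=w$ and $f\ge-\e\|t\|$ on $(0,\infty)$. It follows that $u_\e$ is obtained from $z$ by an indicator function. Therefore $\ip{u_\e}w=|u|^2$ and $\ip v{u_\e}=|u|^2-\ip u{u_\e}=\frac12|u_\e-u|^2$.

(iii) By the proof of (ii), $2u_\e-w$ is a tripotent of the same norm as $u-v$. It equals $u-v+2\e t+o(\e)$. Now apply \ref{3.2}.
\end{proof}

A bounded $t\in T(u)$ thus splits orthogonally as
\[
t=t^++t^-+t^0\ ,\qquad t^\pm:=P_1(u\pm v)t\in E^\pm\ .
\]
All summands are bounded, and $P_T(w)t=t^-+t^0$. The next inequality is the basis of all that follows.

\begin{lemma}\label{4.2}
Let $u_\e$ and $v_\e$ be the variations of $u$ and $v$ in bounded directions $t\in T(u)$ and $t'\in T(v)$. Then
\[
\limsup_{\e\to0}\frac2{\e^2}\bigl(\ip v{u_\e}+\ip u{v_\e}\bigr)\le|t|^2+|t'|^2-|P_T(w)(t+t')|^2\ .
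\]
\end{lemma}

\begin{proof}
Let $s:=P_T(w)(t+t')$ and let $w_\e$ be the variation of $w$ in direction $s$. With $y:=u_\e+v_\e$ we have
\[
\ip y{w_\e}\le\|u_\e\|_1+\|v_\e\|_1=|w|^2\ .
\]
The left side is the sum of the following three terms, which we compute by \ref{3.3}:
\begin{align*}
\ip yw&=|w|^2-\tfrac{\e^2}2(|t|^2+|t'|^2)+\ip v{u_\e}+\ip u{v_\e}+o(\e^2)\ ,\\
\ip w{w_\e-w}&=-\tfrac{\e^2}2|s|^2+o(\e^2)\ ,\\
\ip{y-w}{w_\e-w}&=\e^2|s|^2+o(\e^2)\ .\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{4.3}
For every tripotent $u$ there is a linear map $x\mapsto S_x$ from $V_0(u)$ to the bounded symmetric operators on $T(u)$ such that
\begin{equation}\label{shape}
\ip{S_xt}t=\lim_{\e\to0}\frac2{\e^2}\ip x{u_\e}
\end{equation}
for bounded $t\in T(u)$, where $u_\e$ is the variation in direction $t$. It has the following properties.
\begin{enumerate}
\item[(i)] If $v$ is a tripotent, then $S_v$ is $\pm1$ on $E^\pm(u,v)$ and $0$ on the orthogonal complement of these two spaces.
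\item[(ii)] $S_xS_y=0$ if $x$ and $y$ are disjoint.
\item[(iii)] $\|S_x\|\le\|x\|$, and $S_{\psi(x)}=\psi(S_x)$ for Lipschitz $\psi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $v\in V_0(u)$ be a tripotent and apply \ref{4.2} with $t':=t^-$. By \ref{4.1} (ii), $2\e^{-2}\ip u{v_\e}\to-|t^-|^2$. Moreover $P_T(w)(t+t')=2t^-+t^0$. Therefore
\[
\limsup\frac2{\e^2}\ip v{u_\e}\le|t|^2+2|t^-|^2-4|t^-|^2-|t^0|^2=|t^+|^2-|t^-|^2\ .
\]
Replacing $v$ by $-v$ exchanges $t^+$ and $t^-$ and gives the opposite estimate for the lower limit. So (\ref{shape}) holds for $v$, with $S_v$ defined by (i).

An arbitrary $x\in V_0(u)$ is a $\|\cdot\|$-limit of linear combinations of its spectral tripotents, and $|\ip x{u_\e}|\le\|x\|\,|u_\e-u|^2$ by \ref{3.2}. Hence the limit (\ref{shape}) exists for all $x$ and is the quadratic form of an operator of norm at most $2\|x\|$. The right side of (\ref{shape}) is linear in $x$, and so is $S_x$.

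If $v_1,v_2\in V_0(u)$ are disjoint tripotents, then $S_{v_1}\pm S_{v_2}=S_{v_1\pm v_2}$ are contractions. By the parallelogram law, $S_{v_2}$ vanishes on the $(\pm1)$-eigenspaces of $S_{v_1}$. This proves (ii) and (iii) for simple vectors, and the general case follows by approximation in $\|\cdot\|$.
\end{proof}

\begin{corollary}\label{4.4}
Let $Q(u):=1-P_0(u)$. If $u,v$ are disjoint tripotents, then $Q(v)Q(u)$ is the orthogonal projection onto the closure $E$ of $E^+(u,v)\oplus E^-(u,v)$.
\end{corollary}

\begin{proof}
Let $t\in T(u)$ and $t'\in T(v)$ be bounded and orthogonal to $E$. By \ref{4.3} the left side in \ref{4.2} vanishes, and $P_T(w)(t+t')=t+t'$. Hence $\ip t{t'}\le0$. Changing the sign of $t$ gives $\ip t{t'}=0$. It follows that $T(u)\ominus E$ is orthogonal to $T(v)$. It is also orthogonal to $V_1(v)\subset V_0(u)$, so $Q(v)$ annihilates it. Finally, $Q(v)$ annihilates $V_1(u)$ and is the identity on $E$.
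\end{proof}

\begin{theorem}\label{4.5}
If $(V,\lambda)$ is irreducible and $u\ne0$, then $\|S_x\|=\|x\|$ for all $x\in V_0(u)$. In particular $E^+(u,v)\oplus E^-(u,v)\ne0$ for every nonzero tripotent $v$ disjoint from $u$.
\end{theorem}

\begin{proof}
By \ref{4.3} (iii) it suffices to show that the kernel $Z$ of $x\mapsto S_x$ is zero. If the sum of two disjoint elements of $V_0(u)$ lies in $Z$, then both do, by \ref{4.3} (ii). Let $x\in Z$ and let $v$ be a spectral tripotent of $x$. For a suitable Lipschitz $\psi$, the vector $\psi(x)\in Z$ is the sum of $v$ and a vector disjoint from $v$. Hence $v\in Z$. So $x$ is a limit of simple vectors whose frames lie in $Z$.

Now let $v$ be any tripotent in $Z$. The same remark on disjoint sums, together with \ref{3.1} (ii), gives $V_1(v)\subset Z$. Since $S_v=0$, we have $Q(u)Q(v)=0$ by \ref{4.4}. So every bounded $t\in T(v)$ lies in $V_0(u)$. The variation $v_\e$ in direction $t$ satisfies $S_{v_\e}=\theta(\e S_t)=0$ for small $\e$. By \ref{3.3}, $t\in\overline Z$. We conclude that $Z^\perp\subset\overline{V_0(v)}$.

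Let $y\in Z^\perp$ and let $\psi$ be bounded and Lipschitz. By continuity of the calculus, $\psi(y)\in V_0(v)$ for all tripotents $v\in Z$. Let $x=\sum s_iv_i$ for a frame in $Z$. Then $\psi(y)+\sum_{j>i}s_jv_j$ lies in $V_0(v_i)$ for each $i$. By induction, the distribution of $x+\psi(y)$ is the sum of those of $x$ and $\psi(y)$. Passing to limits, we obtain the same for all $x\in\overline Z$, with $y$ in place of $\psi(y)$. Since $0\ne u\in Z^\perp$, irreducibility forces $Z=0$.
\end{proof}

\section{Construction of the involution}

In this chapter $(V,\lambda)$ is irreducible. We fix an infinite frame $u_1,u_2,\dots$ and put
\[
D_n:=\bigcap_{m\ge n}V_0(u_m)\ ,\qquad D:=\bigcup_nD_n\ .
\]
The $D_n$ are increasing subsystems and $u_m\in D_{m+1}$. If $u\in D_n$ is a tripotent, then $V_1(u)\subset D_n$ by \ref{3.1} (iii).

\begin{lemma}\label{5.1}
$D$ is dense in $V$.
\end{lemma}

\begin{proof}
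By \ref{4.4} the projections $Q_m:=Q(u_m)$ commute. By \ref{4.3} (i) and (ii), the product of any three distinct ones is zero. Hence $\sum Q_m\le2$. Let $x\in V_b$. By \ref{3.3} the vector $x_n:=\prod_{m\ge n}(1-Q_m)x$ is bounded, so it lies in $D_n$. Moreover $|x-x_n|^2\le\sum_{m\ge n}|Q_mx|^2\to0$.
\end{proof}

Let $\B$ be the real $C^*$-algebra of bounded sequences of operators on the spaces $T(u_m)\oplus T(u_m)$, modulo null sequences. Let $\alpha$ be the automorphism of $\B$ that exchanges the two summands. We call its $(+1)$- and $(-1)$-eigenvectors even and odd. For $x\in D$ the shape operator $S_x^{(m)}$ at $u_m$ is defined for large $m$, and
\begin{equation}\label{model}
x\longmapsto\bigl(S^{(m)}_x\oplus(-S^{(m)}_x)\bigr)_m
\end{equation}
maps $D$ linearly to odd self-adjoint elements of $\B$. By \ref{4.3} and \ref{4.5} this map preserves $\|\cdot\|$ and commutes with Lipschitz functions, hence with odd polynomials. We identify $D$ with its image.

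An element $u\in D$ is then a tripotent if and only if $u^3=u$. In that case $x\in D$ is disjoint from $u$ if and only if $xu=0$, by \ref{4.3} (ii) and \ref{3.1} (i). Since $D$ is a linear space closed under cubes, it contains
\[
\sigma(x,y,z):=xyz+xzy+yxz+yzx+zxy+zyx
\]
for all $x,y,z\in D$. By \ref{2.3} (iii), $x^3$ is the gradient of $\frac14\int(\lambda x)^4$ on $D$. Therefore
\begin{equation}\label{sym}
\ip{\sigma(x,y,z)}w\ \mbox{ is symmetric in }x,y,z,w\in D\ .
\end{equation}

For a tripotent $u\in D$ and $e:=u^2$, consider the operator
\[
L_uy:=\tfrac12\sigma(u,u,y)=ey+ye+uyu
\]
on $D$. It is symmetric by (\ref{sym}) and satisfies $L_u(L_u-1)(L_u-3)=0$. So $D$ is the orthogonal sum of its eigenspaces. The projection onto the kernel $D\cap V_0(u)$ is $y\mapsto(1-e)y(1-e)$. The eigenspace for $3$ consists of those $y=eye$ in $D$ that commute with $u$.

\begin{lemma}\label{5.2}
The eigenspace of $L_u$ for $3$ is $V_1(u)$. For disjoint tripotents $u,v\in D$,
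\[
E^\pm(u,v)=\{t\in D\mid t=a+a^*\mbox{ with }a=v^2au^2,\mbox{ and }t\mbox{ commutes with }u\pm v\}\ .
\]
\end{lemma}

\begin{proof}
Let $y\in D$ with $\|y\|\le\frac14$, and let $z:=u+y$. Consider the two identities $\theta(z)=u$ and $z\theta(z)^2=z$. Read in $V$, they are equivalent to $y\in V_1(u)$, by \ref{3.1} (ii). Read in $\B$, they are equivalent to $y=eye$ and $uy=yu$. This proves the first claim.

Thus $V_1(u\pm v)$ consists of the $t\in D$ that are supported under $u^2+v^2$ and commute with $u\pm v$. The components of such a $t$ in $V_1(u)$ and $V_1(v)$ are $u^2tu^2$ and $v^2tv^2$. This gives the second claim.
\end{proof}

For a tripotent $u\in D$ with $e=u^2$ let
\[
\M(u):=\{a\in(1-e)\B e\mid a+a^*\in D\}\ .
\]
The elements of this space are odd.

\begin{lemma}\label{5.3}
Let $u,v\in D$ be disjoint tripotents, $u\ne0$. Then $v^2$ is a finite sum of elements $aa^*$ with $a\in\M(u)$.
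\end{lemma}

\begin{proof}
Write $E^+=E^+(u,v)$. By \ref{5.2}, $E^+$ contains the odd polynomials in each of its elements. The spectral tripotents of an element are limits in $V$ of such polynomials and lie in $V_1(u+v)$, so they also belong to $E^+$. Thus $E^+$ contains a nonzero tripotent unless it is zero.

Take a maximal family of mutually disjoint nonzero tripotents in $E^+$. Their finite sums have norm at most $|u+v|$, so their sum converges to a tripotent $t=a+a^*\in E^+$. Each member of the family lies in $C(t)$. By maximality and \ref{3.1} (iii), no nonzero tripotent in $E^+$ is disjoint from $t$.

We have $aa^*a=a$ and $au=va$. Put $u':=a^*au$ and $v':=aa^*v$. Then
\[
L_tu=2u'+v'\ ,\qquad L_tv=u'+2v'\ .
\]
Hence $u'$ and $v'$ lie in $D$. They are tripotents, disjoint from the tripotents $u-u'$ and $v-v'$, and $v'^2=aa^*$. Moreover
\[
|v'|^2=\ip{L_tu}v=\ip u{L_tv}=|u'|^2\ .
\]
By \ref{5.2}, the elements of $E^+(u-u',v-v')$ lie in $E^+$ and annihilate $t$. So this space is zero.

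Now repeat the construction for $u-u'$ and $v'-v$. We obtain remainders $\tilde u$ and $\tilde v$ of $u$ and $v$ such that
\[
E^\pm(\tilde u,\tilde v)=0\ ,\qquad v^2-\tilde v^2=aa^*+bb^*\ ,\qquad|v|^2-|\tilde v|^2=|u|^2-|\tilde u|^2\ ,
\]
with $a,b\in\M(u)$. By \ref{4.5}, $\tilde v=0$ or $\tilde u=0$. In the first case we are done. In the second case $|\tilde v|^2=|v|^2-|u|^2$, and we start again with $u$ and $\tilde v$. This can happen only finitely often.
\end{proof}

For $r\in\B$ we denote by $r^\circ$ the self-adjoint part of the odd part of $r$. We write $t_a:=a+a^*$ and give $H(u):=\M(u)\oplus\M(u)u\subset\B$ the inner product
\[
(a+a'u,\ b+b'u):=\tfrac12\ip{t_a}{t_b}+\tfrac12\ip{t_{a'}}{t_{b'}}\ .
\]

\begin{lemma}\label{5.4}
Let $x\in D\cap V_0(u)$ and $h,k\in H(u)$. Then $xh\in H(u)$, $(hk^*)^\circ\in D$, and
\begin{equation}\label{pair}
(xh,k)=\ip x{(hk^*)^\circ}\ .
\end{equation}
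In particular, left multiplication by $x$ is symmetric on $H(u)$.
\end{lemma}

\begin{proof}
For $a,b\in\M(u)$ one computes
\[
\sigma(x,u,t_a)=t_{xau}\ ,\qquad(1-e)\,\sigma(t_a,u,t_b)\,(1-e)=aub^*+bua^*\ .
\]
So $xau\in\M(u)$, $xa=(xau)u\in\M(u)u$ and $(aub^*)^\circ\in D$. By (\ref{sym}),
\[
\ip{t_{xau}}{t_b}=\ip{\sigma(t_a,u,t_b)}x=2\ip x{(aub^*)^\circ}\ .
\]
For $h=a+a'u$ and $k=b+b'u$, the odd part of $hk^*$ is $aub'^*+a'ub^*$. This gives (\ref{pair}).
\end{proof}

Let $R_m\subset\B$ be the real algebra generated by the tripotents in $D_m$, and let $R:=\bigcup R_m$. This is an $\alpha$-invariant $*$-algebra.

\begin{proposition}\label{5.5}
One has $r^\circ\in D$ for all $r\in R$. There is an $\alpha$-invariant linear form $\tau$ on $R$ such that, for all $r,s\in R$,
\begin{enumerate}
\item[(i)] $\tau(xr)=\ip x{r^\circ}$ for odd self-adjoint $x\in R$,
\item[(ii)] $\tau(rs)=\tau(sr)$ and $\tau(r^*)=\tau(r)$,
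\item[(iii)] $0\le\tau(r^*v^2r)\le\tau(r^*r)$ for every tripotent $v\in D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $m$ and let $H:=H(u_m)$. By \ref{5.4}, left multiplication is a $*$-representation of $R_m$ on $H$. Tripotents act as contractions, so it extends to the completion of $H$.

Consider a word $vy$ in the generators of $R_m$, with first letter $v$. By \ref{5.3},
\[
vy=vv^2y=\sum_j(va_j)(y^*a_j)^*\quad\mbox{with }a_j\in\M(u_m)\ .
\]
Hence every $r\in R_m$ is a finite sum
\begin{equation}\label{rep}
r=\sum_jv_jh_jk_j^*\ ,\qquad h_j,k_j\in H,\quad v_j\in D_m\mbox{ tripotents}\ .
\end{equation}
By \ref{5.4} this implies $r^\circ\in D$.

We need approximate units for such sums. Let $p:=\sum v_j^2$. Choose real polynomials $g_n$ such that $sg_n(s)^2\to1$ boundedly for $s$ in a bounded interval $(0,c]$ containing the nonzero spectrum of $p$ on $H$. Put $p_n:=g_n(p)\,p\,g_n(p)\in R_m$. Since $v_jh_j$ is orthogonal to the kernel of $p$, we have
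\begin{equation}\label{unit}
p_nv_jh_j\to v_jh_j\ .
\end{equation}
By \ref{5.3}, each $p_n$ is a finite sum $\sum_ld_{nl}d_{nl}^*$ with $d_{nl}\in H$.

Define $\tau_m(r):=\sum(v_jh_j,k_j)$. To see that this is well defined, suppose that the sum (\ref{rep}) is zero. Let $x\in D_m$ be a tripotent and let $y\in R_m$ or $y=1$. By (\ref{pair}),
\[
\sum_j(xyv_jh_j,k_j)=\ip x{(yr)^\circ}=0\ .
\]
Hence $\sum(p_nv_jh_j,k_j)=0$, and (\ref{unit}) gives $\sum(v_jh_j,k_j)=0$.

Again by (\ref{pair}), $\tau_m(xr)=\ip x{r^\circ}$ for $x\in R_m\cap D_m$ and $r\in R_m$. Every element of $R$ is a sum of products $xr$ with $x$ a tripotent. So $\tau_m$ is independent of $m$ on each element for large $m$, and this defines $\tau$. It satisfies (i) and vanishes on odd elements. For $r,s\in R_m$,
\[
\tau(sr)=\sum(sv_jh_j,k_j)=\sum(v_jh_j,s^*k_j)=\tau(rs)\ .
\]
Together with (i) this also gives $\tau((xr)^*)=\tau(xr^*)=\tau(xr)$, which proves (ii).

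Finally, form the $p_n$ from a representation (\ref{rep}) of $r^*$. Let $s=1$ or $s=v^2$. The element $r^*sr$ has a representation with the same $v_j$ and $h_j$. So by (\ref{unit}) and (ii),
\[
\tau(r^*sr)=\lim_n\tau(p_nr^*sr)=\lim_n\tau(r^*sr\,p_n)=\lim_n\sum_l(s\,rd_{nl},\ rd_{nl})\ .
\]
Since $v^2$ acts on $H$ as an orthogonal projection, (iii) follows.
\end{proof}

\begin{definition}
A \emph{graded factor} is a real von Neumann algebra $M$ with an involutive $*$-automorphism $\alpha$ and an $\alpha$-invariant faithful normal semifinite trace $\tau$, such that $0$ and $1$ are the only $\alpha$-invariant central projections. We write $M_0$ for its even part and $\p(M)$ for the space of odd self-adjoint elements of $L^2(M,\tau)$. The \emph{singular value function} $\mu x$ of $x\in\p(M)$ is the nonincreasing function on $(0,\infty)$ whose distribution is the spectral distribution of $(x^2)^{1/2}$ with respect to $\tau$.
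\end{definition}

We recall from \cite{FK} that $\tau(xy)\le\int\mu x\cdot\mu y$. Equivalently, $\mu$ is $1$-Lipschitz.

\begin{theorem}\label{5.7}
Every irreducible spectral system is isomorphic to $(\p(M),\mu)$ for a graded factor $M$ that is generated by the bounded elements of $\p(M)$.
\end{theorem}

\begin{proof}
By \ref{5.5}, $\tau(s^*r)$ is a positive semidefinite form on $R$. Its null space is a $*$-ideal, left multiplications are bounded, and $R^2=R$. The complexified quotient is therefore a Hilbert algebra. Let $M$ be the real von Neumann algebra generated by the left multiplications. By the standard theory (\cite{Dix}, I.5 and I.6), $M$ carries a faithful normal semifinite trace that extends $\tau$, and $L^2(M,\tau)$ is the completion of $R$. The automorphism $\alpha$ extends to $M$.

The map $r\mapsto r^\circ$ extends to the orthogonal projection onto $\p(M)$. So $R^\circ$ is dense in $\p(M)$. By \ref{5.5}, $R^\circ$ is also a subspace of $V$ with the same inner product. It contains all tripotents of $D$, so it is dense in $V$ by \ref{5.1}. This identifies $V$ with $\p(M)$.

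For $x\in R^\circ$ and $k\ge1$ we have
\[
\int(\lambda x)^{2k}=\ip x{x^{2k-1}}=\tau(x^{2k})=\int(\mu x)^{2k}\ .
\]
Both functions are bounded, hence $\lambda x=\mu x$. By continuity $\lambda=\mu$ on $V$.

If $z\ne0,1$ were an even central projection, then $V=zV\oplus(1-z)V$ would be a splitting of $(V,\lambda)$. Both summands would be nonzero, because the bounded elements of $V$ generate $M$. Thus $M$ is a graded factor.
\end{proof}

\section{Classification and homogeneity}

We begin with the converse of Theorem~\ref{5.7}. In $\p(M)$ the tripotents are the odd self-adjoint partial isometries $v$ with $\tau(v^2)<\infty$.

\begin{proposition}\label{6.1}
Let $M$ be a graded factor that is generated by the bounded elements of $\p(M)$. If $\p(M)$ contains infinitely many nonzero tripotents with mutually orthogonal supports, then $(\p(M),\mu)$ is an irreducible spectral system.
\end{proposition}

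\begin{proof}
The axioms follow from the trace inequality and the spectral theorem. Suppose that $V'\oplus V''$ is a splitting. The two projections preserve boundedness, so bounded elements are dense in both summands. For bounded $x\in V'$ and $y\in V''$ we have $\tau((x\pm y)^4)=\tau(x^4)+\tau(y^4)$. Adding the two equations gives
\[
2\tau(x^2y^2)+\tau(xyxy)=0\ .
\]
By the Cauchy-Schwarz inequality $|\tau(xyxy)|\le\tau(x^2y^2)$, and hence $xy=0$. The support projection of $V'$ is therefore even and central, and differs from $0$ and $1$. This is a contradiction.
\end{proof}

A \emph{real factor} is a real von Neumann algebra without nontrivial central projections. This includes the complex factors. For a graded factor $M$ let $K$ be the unitary group of $M_0$.

\begin{proposition}\label{6.2}
Let $M$ be a graded factor.
\begin{enumerate}
\item[(i)] Suppose that $M$ has a nonzero odd self-adjoint central element $\zeta$. Then one can take $\zeta^2=1$, the algebra $A:=M_0$ is a real factor, and $x\mapsto\zeta x$ identifies $\p(M)$ with $L^2(A)^\sa$. Two elements lie in the same orbit closure of $K$ if and only if their spectral distributions agree on $\R\setminus\{0\}$.
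\item[(ii)] Otherwise the orbit closures of $K$ in $\p(M)$ are the fibres of $\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
(ii) Write $v\sim v'$ for two tripotents if there is an even partial isometry $g$ with $g^*g=v^2$ and $gvg^*=v'$. A \emph{piece} of $v$ is a nonzero product $pv$, where $p\le v^2$ is an even projection that commutes with $v$.

Let $v,v'$ be nonzero tripotents. The central support of $v^2$ is even, hence equal to $1$. So $v'^2Mv^2\ne0$, and multiplying by $v$ if necessary we find a nonzero even element $c$ in this space. One of the elements $c_\pm:=c\pm v'cv$ is nonzero, and $v'c_\pm=\pm c_\pm v$. Its polar decomposition yields pieces of $v$ and $v'$ with $pv\sim\pm p'v'$.

The sign can be removed. Let $w$ be a nonzero tripotent and $e:=w^2$. If $w$ commuted with $eM_0e$, it would be central in $eMe=eM_0e\oplus eM_0ew$. Then $w=\zeta e$ for a unique central $\zeta$, which would be odd and self-adjoint. This is excluded, so there is a nonzero $c\in eM_0e$ with $wcw=-c$. We may take $c$ symmetric or skew-symmetric. Its polar decomposition gives a piece with $pw\sim-pw$. Thus any two nonzero tripotents have equivalent pieces. By exhaustion, $v\sim v'$ whenever $\tau(v^2)=\tau(v'^2)$.

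Now let $x=\sum s_iv_i$ and $y=\sum s_iv_i'$ be simple, with $|v_i|=|v_i'|$. The sum of the partial isometries that realize $v_i\sim v_i'$ has initial and final projections of finite trace. It therefore extends to an element of $K$, and this element conjugates $x$ to $y$. For arbitrary $x,y$ with $\mu x=\mu y$, we approximate both by applying the same step functions. Conversely, $\mu$ is continuous and $K$-invariant.

(i) The element $\zeta^2$ is even, central and positive, hence a scalar. With $\zeta^2=1$ we have $M=A\oplus\zeta A$, which gives the first claims. In a real factor, projections of equal finite trace are equivalent. The last paragraph then applies to the spectral projections of self-adjoint elements.
\end{proof}

\begin{theorem}\label{6.3}
Let $\pi:V\to\Sigma/W$ be an irreducible isoparametric foliation.
\begin{enumerate}
\item[(i)] If $W=W_A$, then $\pi$ is congruent to the spectral distribution map on $L^2(A)^\sa$ for a real factor $A$. This factor is of type ${\rm I}_\infty$, ${\rm II}_1$ or ${\rm II}_\infty$ according as $X$ is $\N$, $(0,1)$ or $(0,\infty)$. The leaves are the closures of the unitary orbits. Conversely, every such factor yields an irreducible isoparametric foliation.
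\item[(ii)] If $W=W_B$, then $\pi$ is congruent to the singular value function on $\p(M)$ for a graded factor $M$. Either the leaves are the orbit closures of $K$, or $\pi$ is the composition of a foliation as in (i) with $\Sigma/W_A\to\Sigma/W_B$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $V^+$ be the set of all $x$ for which $\pi(x)$ is the class of a nonnegative function. For $f,g\ge0$ we have $d(f,-g)^2\ge|f|^2+|g|^2$. Moreover $\pi(-x)=-\pi(x)$, by density of the sections. Hence $\ip xy\ge0$ for $x,y\in V^+$.

For $x=\iota f$ in a section put $x_\pm:=\iota f_\pm$. If $y$ also lies in a section, then
\[
\ip{x_+-y_+}{y_--x_-}=\ip{x_+}{y_-}+\ip{y_+}{x_-}\ge0\ .
\]
So $x\mapsto x_\pm$ is well defined and $1$-Lipschitz, and it extends to $V$. By continuity, every $x$ satisfies
\[
x=x_+-x_-\ ,\qquad x_\pm\in V^+\ ,\qquad x_+\perp x_-\ ,\qquad\lambda(x_++x_-)=\lambda x\ ,
\]
and $\pi(x)$ is the class of the functions $f$ with $f_\pm^*=\lambda x_\pm$. It follows that $V^+$ is a self-dual convex cone, and that the first three conditions determine $x_\pm$.

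Call the tripotents in $V^+$ \emph{projections}. Every tripotent $v$ is the difference of the projections $v_+$ and $v_-$. They are disjoint by \ref{3.1} (i), and they lie in $V_1(v)$. Let $p,q$ be disjoint projections and $a\in C(p-q)$. Then
\[
\|a_+\|_1+\|a_-\|_1=\|a\|_1=\ip{a_+-a_-}{p-q}\le\ip{a_+}p+\ip{a_-}q\ .
\]
So $a_+\in C(p)$ and $a_-\in C(q)$. Consequently $E^-(p,q)=0$.

We now carry out the construction of Chapter~5 with a frame $(u_m)$ of projections, taken from a section. If $p\in D$ is a projection, then $S^{(m)}_p$ is an orthogonal projection, by \ref{4.3} (i). Let $\zeta:=(1\oplus(-1))_m\in\B$. This element is odd and commutes with $R$, and (\ref{model}) shows that $\zeta p=p^2$. Since the projections generate $R$, we get $\zeta R=R$. Multiplication by $\zeta$ is then a symmetry of $L^2(M,\tau)$ that commutes with left and right multiplications. So it belongs to the centre of $M$. By \ref{6.2} (i), $V=L^2(A)^\sa$, and the projections in $D$ become projections of $A$.

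The vectors $x=\sum s_ip_i$, with frames of projections in $D$, are dense. For these, $x_+$ is the sum of the terms with $s_i>0$. So $\pi(x)$ is the spectral distribution of $x$. By continuity this holds on all of $V$. The finite traces of projections of $A$ are the finite measures of subsets of $X$, and this determines the type of $A$. The statement on the leaves follows from \ref{6.2} (i).

Conversely, let $A$ be a real factor of one of the three types. Normalize the trace so that minimal projections have trace $1$ in type ${\rm I}_\infty$, and $\tau(1)=1$ in type ${\rm II}_1$. The spectral distribution map is $1$-Lipschitz by the trace inequality. In the infinite cases one applies it to the positive and the negative parts, and in the finite case to bounded elements made positive by adding constants. Every finite family of orthogonal projections of finite trace can be refined and completed to a section. Irreducibility follows from \ref{6.1}, applied to $A\oplus A$.

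(ii) The foliation is determined by $\lambda$, so \ref{5.7} and \ref{6.2} apply. In case \ref{6.2} (i), the type of $A$ is read off from $X$ as above.
\end{proof}

We call an orthogonal representation of a group $G$ on $V$ \emph{polar with Weyl group $W$} if there is a linear isometry $\iota:\Sigma\to V$ such that $G\,\iota(\Sigma)$ is dense, and the distance between the orbits of $\iota f$ and $\iota g$ is $d(f,g)$ for all $f,g\in\Sigma$. The orbit closures are then the leaves of an isoparametric foliation.

\begin{corollary}\label{6.4}
A polar representation with Weyl group $W_A$ or $W_B$ whose foliation is irreducible has, up to an isometry, the same orbit closures as the isotropy representation of $K$ on $\p(M)$ for some graded factor $M$.
\end{corollary}

\begin{proof}
We only have to exclude the second alternative of \ref{6.3} (ii). Suppose that $V=L^2(A)^\sa$ and that the orbit closures of $G$ are the fibres of $\mu$. Each $g\in G$ preserves $\mu$, and hence tripotents, disjointness and the spaces $V_1(\cdot)$.

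Let $p\in A$ be a projection of finite trace. Write $gp=q_1-q_2$ with orthogonal projections $q_1,q_2$. Then $V_1(gp)=V_1(q_1)\oplus V_1(q_2)$. Applying $g^{-1}$ gives a decomposition $p=p_1+p_2$ into orthogonal projections with
\[
pA^\sa p=p_1A^\sa p_1\oplus p_2A^\sa p_2\ .
\]
Since $A$ is a factor, $p_1=0$ or $p_2=0$. So $gp$ or $-gp$ is a projection, and the same holds on the closure of $Gp$. But if $p$ is the sum of two nonzero orthogonal projections, their difference lies in the same fibre of $\mu$ as $p$. This is a contradiction.
\end{proof}

\begin{corollary}\label{6.5}
Let $V$ be separable and $W=W_A$.
\begin{enumerate}
\item[(i)] For $X=\N$ there are exactly three irreducible isoparametric foliations up to congruence. They are given by the self-adjoint Hilbert-Schmidt operators over $\R$, $\C$ and $\mathbb H$.
\item[(ii)] For $X=(0,1)$ there are uncountably many. The foliations of two complex ${\rm II}_1$ factors are congruent if and only if the factors are isomorphic or anti-isomorphic.
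\end{enumerate}
\end{corollary}

\begin{proof}
(i) The real factors of type I are the algebras of all bounded operators on a real, complex or quaternionic Hilbert space. The three foliations are distinguished by the dimension of $E^+(p,q)$ for minimal projections, which is $1$, $2$ or $4$.

(ii) A congruence restricts to a unital order isomorphism between the self-adjoint parts of the factors. By Kadison's theorems \cite{Kad}, such a map is induced by an isomorphism or an anti-isomorphism. The converse is clear. By \cite{McD} there are uncountably many non-isomorphic ${\rm II}_1$ factors with separable predual.
\end{proof}

\begin{remark}\rm
Infinite rank entered only in Chapter~5, through the frame $(u_m)$. It cannot simply be dropped. The inhomogeneous isoparametric hypersurfaces of Ferus, Karcher and M\"unzner \cite{FKM} have Weyl group $B_2$ and satisfy all our other axioms.
\end{remark}

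\end{document}
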